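# Nonperturbative Fermi edge singularity in neutral electron-hole plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photoluminescence (PL) of a cold neutral electron-hole (e-h) plasma is enhanced at the Fermi energy. The enhancement is attributed to Cooper-pair-like excitons, but its theory rests on selected diagrams or on an assumed Fermi liquid. In this work, we treat the full many-body problem for equal masses on a lattice, with any repulsion that does not exceed the e-h attraction. This includes the Coulomb plasma in one layer. We prove that, at every density and coupling strength, a Fermi surface is incompatible with a finite optical step: if quasiparticles survive as $T\to0$, the ratio of the PL to the free-carrier lineshape diverges at the Fermi energy. We also prove that an underlying Fermi surface can lose its quasiparticles only if the exact optical vertex diverges. At weak coupling $g$, an enhancement at least of order $1/g$ follows with no assumption on the state. For Coulomb bilayers with any layer separation, we obtain an exact lower bound on the excitonic part of the PL.

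---

A cold neutral e-h system is expected to pass from a condensate of hydrogen-like excitons at low density [1] to a BCS-like state at high density [2,3]. In the dense regime, the pairs form from carriers near the Fermi surface, so they should be seen at the high-energy edge of the PL line.

Choksy *et al.* [4] reached this regime in coupled quantum wells. They compared the PL with the step-like spectrum of free carriers and found a strong excess at the Fermi energy, which disappeared on heating. The effect resembles the Fermi edge singularity of one immobile hole in an electron gas [5]. That problem has an asymptotically exact solution [6], because the hole acts as an external potential. In a neutral plasma, the holes recoil, form their own Fermi sea, and screen the attraction.

The neutral problem has therefore been treated approximately. The spectra were calculated in the statically screened ladder approximation [7] and in BCS theory with collective fluctuations [8]. The omitted terms can matter. Das Sarma and Chou [9] recently showed that crossed diagrams largely cancel the plasmon contribution to pairing. Their theory is controlled at high density, and they extend it to large layer separation by assuming Fermi-liquid layers.

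The closest result at strong coupling is due to Grossman and Berg [10]. They showed that a Fermi-liquid fixed point of a model without a sign problem generically has an attractive Cooper interaction or is otherwise unstable. Their argument works within Fermi-liquid theory and takes the attraction to be generically nonzero.

In this work, we derive the singularity from the Hamiltonian, with no diagram selection, Fermi-liquid theory, or genericity assumption. Spin-1/2 electrons and holes occupy a periodic square lattice of $N$ sites. Including the chemical potentials, the Hamiltonian is

$$
K=\sum_{k,\,\rm spin}\xi_k\,(e_k^\dagger e_k+h_k^\dagger h_k)+\frac12\sum_{x,y}\Big[V(x-y)(n^e_xn^e_y+n^h_xn^h_y)-2U(x-y)\,n^e_xn^h_y\Big].\tag{1}
$$

The dispersion is $\xi_k=\sum_a w_ae^{ika}$, with real, even $w_a$ of finite range. We set $\hbar$, $k_{\rm B}$, the lattice constant, and the bandwidth to 1, and write $\beta=1/T$. The potentials are real and even and, uniformly in $N$, satisfy

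$$
0\le V_q\le U_q,\qquad U_q\ge U_0>0,\qquad \sum_x|U(x)-V(x)|<\infty .\tag{2}
$$

The case $V=U$ includes the unscreened Coulomb interaction in one layer, with any $q=0$ component of at least $U_0$. The case $V=0$ is the neutral, finite-mass counterpart of the model of Refs. [5,6].

The recombination operator is $P=\sum_xh_{x\downarrow}e_{x\uparrow}$. Let $\varepsilon$ be the photon energy counted from the pair chemical potential. The equilibrium PL spectrum is

$$
I(\varepsilon)=\frac1{N\,{\rm Tr}\,e^{-\beta K}}\sum_{i,f}e^{-\beta K_i}\,|\langle f|P|i\rangle|^2\,\delta(\varepsilon-K_i+K_f).
$$

We use two measures of enhancement. The first makes the comparison with free carriers used in Ref. [4]:

$$
F(T)=\sup_{|\varepsilon|<\delta}\frac{I(\varepsilon)}{f_ef_h},\qquad f_e=f_h=\frac1{1+e^{\beta\varepsilon/2}} .\tag{3}
$$

Here $\delta>0$ is fixed and arbitrarily small. By detailed balance, the same ratio describes gain and absorption.

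The second measure, $\gamma(T)$, is the exact vertex for creating a pair by light with $\varepsilon=0$. It is taken in units of the bare matrix element and maximized over the carrier momentum and Matsubara frequency [Eq. (S11) in Supporting Information (SI)]. For free carriers $\gamma=1$, and $F$ is bounded away from van Hove points.

At each $T$, we take $N\to\infty$ along a subsequence. We set $F=\infty$ if the limiting spectrum has no bounded density in $|\varepsilon|<\delta$, and use the upper limit for $\gamma$. A *cooling sequence* is a sequence $T_n\to0$ along which the Green function $G(x,\tau)=\langle\mathcal T e_x(\tau)e_0^\dagger\rangle$ converges for $\tau\ne0$. Every sequence $T_n\to0$ contains one.

We say that the limit has *Fermi quasiparticles* if, for some measurable curve $k_2=\kappa(k_1)$ over an interval of $k_1$,

$$
\limsup_{|\tau|\to\infty}\ |\tau|\int_{|k_2-\kappa(k_1)|<1/|\tau|}|G(k,\tau)|\,d^2k>0 .\tag{4}
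$$

The axes may be interchanged. Any arc of Fermi surface with nonzero residue and finite velocity satisfies Eq. (4). Nothing is assumed about the interactions between quasiparticles.

The following statements are proved in SI for every model (1), (2).

**(i) Divergence of the spectrum.** If the limit of a cooling sequence has Fermi quasiparticles, then $F(T_n)\to\infty$ for every $\delta>0$.

**(ii) Divergence without assuming quasiparticles.** Suppose that, along a cooling sequence and for large $N$, ${\rm Re}\,G(k,\omega=\pi T)$ is positive on one fixed disk in $k$ space and negative on another. Let their centers lie on a line parallel to a lattice axis. Then $\max(F,\gamma)\to\infty$. In addition, at low $T$,

$$
\gamma\ge1+c\,\min\{1,\ U_0\ln(1/T)\},\tag{5}
$$

where $c>0$ depends only on the dispersion and the disks.

**(iii) Weak coupling, with no assumption on the state.** Let $\xi_k$ take both signs, and let $g=\sum_x(|U(x)|+|V(x)|)$ be sufficiently small. Then Eq. (5) holds for all $T\le g$. Moreover, $F\to\infty$ along every sequence $T_n\to0$ on which $\gamma\le c/g$. Here $c>0$ depends only on the dispersion.

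The sign change in (ii) expresses an underlying Fermi surface. It holds both in a Fermi liquid and in a gapped BCS state with $\xi_k$ of both signs. The coupling $g$ in (iii) is finite for the Coulomb interaction screened by a gate. Perturbation theory at fixed $T$ gives an enhancement $1+O(g)$, whereas (iii) shows that cooling raises one of the two enhancements to at least order $1/g$.

The mechanism is as follows. The interaction is equivalent to a fluctuating potential, in which the hole propagator is the complex conjugate of the electron propagator. The excitonic part of the pair propagator is therefore a variance. This positivity is known from Weingarten's inequalities [11] and underlies Ref. [10].

We bound the variance from below by the squared amplitude for scattering off the potential, using the Cramér–Rao inequality [12]. We then use spin conservation to show that this amplitude cannot vanish at the Fermi surface if the PL is bounded. The sum over scattered states contains the Cooper logarithm, which contradicts the boundedness.

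Separated Coulomb layers have $U_q=V_qe^{-qd}<V_q$ and fall outside Eq. (2). A variance bound still holds for them. Define

$$
C(\tau)=\int e^{(\beta-\tau)\varepsilon}I(\varepsilon)\,d\varepsilon,\qquad \rho=n^e-n^h,\qquad \Gamma_{x\tau}(y,s)=\langle\mathcal Te_x(\tau)e_0^\dagger\,\rho_y(s)\rangle .
$$

For any $V$, any $U_q>0$, and $0<\tau<\beta$, we prove

$$
C(\tau)\ge\sum_xG(x,\tau)^2+\sum_{x,y,y'}\int_0^\beta ds\ \Gamma_{x\tau}(y,s)\,U(y-y')\,\Gamma_{x\tau}(y',s).\tag{6}
$$

The first term is the transformed PL of uncorrelated carriers with their exact spectral functions. The second term is nonnegative. Thus, for equal masses, screening and vertex corrections cannot reverse the sign of the excitonic contribution to $C$ at any density or separation.

If one additionally assumes the Landau form of $G$ and $\Gamma$ over a range of times $1\ll\tau\ll\beta$, the ratio of the two terms is $2\lambda\ln\tau$ to logarithmic accuracy. Here $\lambda=\nu\langle U_{k-k'}|\Lambda_{kk'}|^2\rangle$ is a Fermi-surface average, $\nu$ is the quasiparticle density of states per spin, and $\Lambda$ is the exact quasiparticle charge vertex. This last estimate is conditional, unlike Eq. (6).

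The results have several limits. Equal masses are essential to the proofs, so they do not directly cover the GaAs structure of Ref. [4]. For Coulomb layers with $d>0$, we prove Eq. (6) but not the divergence. We do not obtain an exponent, determine on which side of the chemical potential the ratio (3) diverges, or prove condensation.

The model (1) also describes a semimetal with matched electron and hole pockets [2]. There, (i) is a nonperturbative form of the excitonic instability: the ground state cannot be a normal Fermi liquid with a regular pair spectrum, however strong the screening.

In summary, we proved that Fermi quasiparticles in the mass-symmetric neutral plasma force an optical singularity at the Fermi energy, at any coupling strength. If an underlying Fermi surface loses its quasiparticles on cooling, the optical vertex diverges instead.

---

## Supporting Information

### Auxiliary fields

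Put $n=n^e+n^h$, $V_c=(U+V)/2$, and $V_n=(U-V)/2$. The interaction is $\frac12\rho V_c\rho-\frac12nV_nn$, where $V_c\ge U_0/2$ and $V_n\ge0$ as operators. The Hubbard–Stratonovich transformation gives the probability density

$$
\mathfrak p\propto e^{-\frac12\varphi V_c^{-1}\varphi-\frac12\theta V_n^{-1}\theta}\,|\det D|^4,\qquad D=\partial_\tau+\xi+i\varphi+\theta ,\tag{S1}
$$

for real fields $\varphi,\theta$. Components of $\theta$ with $V_n=0$ are absent. The electron propagator is $\mathcal G=D^{-1}$ and the hole propagator is $\mathcal G^*$.

Denote the average over $\mathfrak p$ by $\mathbb E$. Then $\mathbb E\mathcal G=G$. By Wick's theorem, $\mathbb E\mathcal G\mathcal G$ is a time-ordered average of two spin-up and two spin-down electron operators. Likewise, $\mathbb E\mathcal G\mathcal G^*$ is one of two electron and two hole operators. Both are bounded by 1, by Hölder's inequality for traces.

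Field integrals are performed on a time grid, where they are finite dimensional. The product of $\mathfrak p$ with at most two propagators is smooth and decays rapidly, so integration by parts is allowed. The resulting relations involve only the correlation functions above. They survive removal of the grid at fixed $N$ by the Trotter formula.

Define the propagators that start and end at the space-time origin,

$$
L(x,\tau)=\mathcal G\big((x,\tau),0\big),\qquad R(x,s)=\mathcal G\big(0,(-x,-s)\big),
$$

and Fourier transform both with $e^{-ikx}$. Write $\|\psi\|^2=\mathbb E|\psi|^2$ and $(\psi,\psi')=\mathbb E\,\psi\psi'$. The latter form is bilinear and is bounded by $\|\psi\|\|\psi'\|$. Since $C(\tau)=\langle\mathcal TP(\tau)P^\dagger\rangle/N$,

$$
\int dk\,\|L(k,\tau)\|^2=\int dk\,\|R(k,\tau)\|^2=C(\tau).\tag{S2}
$$

Here $\int dk$ is the Brillouin-zone average, and $C$ is extended with period $\beta$.

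### Ward identity and variance bound

Differentiate $\mathcal G(z,y)\mathcal G(y,z')$ with respect to the time of $y$, using $D\mathcal G=\mathcal GD=1$. The fields cancel. After averaging and Fourier transformation,

$$
(\partial_s-\partial_\tau)\big(L(k,\tau),R(k',s)\big)=\delta(s)G(k,\tau)-\delta(\tau)G(k',s)+\big(L(k,\tau),J_{kk'}R(k',s)\big).\tag{S3}
$$

Here $J_{kk'}=\sum_aw_a(e^{ika}-e^{ik'a})S_a$, and $S_a$ is the unitary operator translating the fields by $a$. Hence $\|J_{kk'}\|\le v|k-k'|$, with $v=\sum_a|a||w_a|$. Equation (S3) is the continuity equation for the spin density $e^\dagger_\uparrow e_\downarrow$.

For a complex function $\zeta$ of space and time, let $\partial_\zeta=\int\zeta\,\delta/\delta\varphi$. If $X$ is linear in $\mathcal G$, integration by parts gives $\mathbb E\,\partial_\zeta X=-\mathbb E[(X-\mathbb EX)\,\partial_\zeta\ln\mathfrak p]$. Therefore

$$
|\mathbb E\,\partial_\zeta X|^2\le\|X-\mathbb EX\|^2\,\|\partial_\zeta\ln\mathfrak p\|^2 .\tag{S4}
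$$

A second integration by parts expresses the last factor through the second derivative of $-\ln\mathfrak p$:

$$
\|\partial_\zeta\ln\mathfrak p\|^2=\zeta^*V_c^{-1}\zeta-4\iint\zeta^*(y)\zeta(y')\,{\rm Re}\,\mathbb E\,\mathcal G(y,y')\mathcal G(y',y).
$$

Use $2|\mathcal G(y,y')\mathcal G(y',y)|\le|\mathcal G(y,y')|^2+|\mathcal G(y',y)|^2$ and Young's inequality in space. With $|\zeta_s|$ the spatial $\ell^2$ norm at time $s$,

$$
\|\partial_\zeta\ln\mathfrak p\|^2\le\frac2{U_0}\int|\zeta_s|^2ds+4\iint C(s-s')\,|\zeta_s||\zeta_{s'}|\,ds\,ds' .\tag{S5}
$$

The derivative needed in Eq. (S4) is $\delta\mathcal G(z,z')/\delta\varphi(y)=-i\,\mathcal G(z,y)\mathcal G(y,z')$.

### Consequences of a bounded spectrum

To prove (i), suppose that $F$ is bounded on a subsequence of the cooling sequence. We will contradict Eq. (4). The sign $\lesssim$ hides constants independent of $T$, $N$, and the parameters $t,\sigma,\eta$ introduced below.

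The spectral representation gives

$$
\int\varepsilon\,(e^{\beta\varepsilon}-1)\,I(\varepsilon)\,d\varepsilon=\frac1N\big\langle[[P,K],P^\dagger]\big\rangle\lesssim1 .
$$

The bound holds because $P$ commutes with every $\rho_x$, so $V_c$ drops out. The remaining terms of $K$ have summable coefficients.

For $0\le\tau\le\beta/2$, both $e^{\tau\varepsilon}$ and $e^{(\beta-\tau)\varepsilon}$ are at most $e^{-\tau|\varepsilon|}\max(1,e^{\beta\varepsilon})$. We split the integral for $C(\pm\tau)$ at $|\varepsilon|=\delta/2$.

Since $f_ef_h\max(1,e^{\beta\varepsilon})\le1$, the inner part is at most $F\min(\delta,2/\tau)$ in the limit $N\to\infty$. At fixed $T$ this limit is uniform in $\tau$, by equicontinuity. In the outer part, $\max(1,e^{\beta\varepsilon})\le(4/\delta)\,\varepsilon(e^{\beta\varepsilon}-1)$ when $\beta\delta\ge2$. The sum rule thus bounds the outer part by a constant times $e^{-\tau\delta/2}$.

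We can therefore choose sizes $N_n\to\infty$ for which $G$ has the same limit as before and

$$
C(\tau)\lesssim(1+|\tau|)^{-1},\qquad|\tau|\le\beta/2 .\tag{S6}
$$

Next, apply the Schur test to Eq. (S5), using

$$
\int\frac{(1+|s'|)^{-1/2}}{1+|s-s'|}\,ds'\lesssim\frac{\ln(2+|s|)}{(1+|s|)^{1/2}} .
$$

For $\zeta$ supported in $|s|\le\beta/4$, this gives $\|\partial_\zeta\ln\mathfrak p\|^2\lesssim\int\ln(2+|s|)\,|\zeta_s|^2ds$.

In Eq. (S4), take $X=L(x,\tau)$ and, on that support, $\zeta=(\mathbb E\,\delta X/\delta\varphi)^*/\ln(2+|s|)$. Summation over $x$ and translation invariance yield

$$
\int_{|s|\le\beta/4}\frac{ds}{\ln(2+|s|)}\sum_{x,x'}\big|\big(L(x,\tau-s),R(x',s)\big)\big|^2\lesssim C(\tau).
$$

Integrate over $t/4<|\tau|<5t/4$ and use Eq. (S6). For $t\le\beta/4$,

$$
\int_{t/2<|\tau|<t}d\tau\int_{|s|<t/4}\frac{ds}{\ln(2+|s|)}\iint dk\,dk'\,\big|\big(L(k,\tau),R(k',s)\big)\big|^2\lesssim1 .\tag{S7}
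$$

### Zero-temperature limit

Integrate $L(x,\cdot)$ and $R(x,\cdot)$ against a countable dense family of compactly supported functions in $L^1(\mathbb R)$. Include all spatial translates and complex conjugates. The scalar products of these vectors are bounded by the products of the $L^1$ norms, so they converge on a diagonal subsequence. The limits define a separable Hilbert space $\mathcal H$, with the form $(\cdot,\cdot)$ and unitary operators $S_a$.

Every bounded linear map from $L^1(\mathbb R)$ to a separable Hilbert space is integration against a bounded measurable vector function [13]. This defines $L(x,\tau)$ and $R(x,s)$ in $\mathcal H$.

By Fatou's lemma and Lebesgue differentiation, Eqs. (S2) and (S6) give

$$
\int dk\,\big(\|L(k,\tau)\|^2+\|R(k,\tau)\|^2\big)\lesssim(1+|\tau|)^{-1}\tag{S8}
$$

for almost every $\tau$. In position space, $(L,R)$ converges weakly as a function of the two times. Hence Eq. (S7) holds for all $t$ by lower semicontinuity, and Eq. (S3) holds as a distribution in time.

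After integration against given test functions of time, Eq. (S3) holds for almost every $(k,k')$. Each term pairs an $L^2$ function of $k$ with an $L^2$ function of $k'$. Averaging over shrinking disks shows that it holds at *every* pair of their Lebesgue points. We may therefore set $k_1'=k_1$ and integrate over $k_1,k_2,k_2'$.

### Divergence at the Fermi edge

The limiting $G(k,\tau)$ has the sign of $\tau$. Its modulus is convex and bounded on each half-line, and so is nonincreasing in $|\tau|$.

Suppose that Eq. (4) holds for $\tau\to+\infty$. Choose a smooth, nonzero $\alpha\ge0$ supported in $(1/2,1)$. For $\tau\to-\infty$, reflect this support. Define

$$
\ell_t(k_1)=\int d\tau\,\alpha(\tau/t)\int_{|u|<1/t}du\ L\big(k_1,\kappa(k_1)+u;\tau\big).
$$

Let $Z_t$ be the same integral of $G$, integrated also over $k_1$.

The region of integration in $(\tau,u)$ has area at most 1. By the Cauchy–Schwarz inequality and Eq. (S8), $\ell_t$ is bounded in $L^2(dk_1;\mathcal H)$. By Eq. (4), there is then a sequence $t\to\infty$ along which $Z_t\to Z\ne0$ and $\ell_t\to\ell$ weakly.

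Let $\mathcal N$ be the linear space of $\psi\in\mathcal H$ for which

$$
Q(\psi)=\int\frac{ds}{\ln(2+|s|)}\int dk'\,\big|\big(\psi,R(k',s)\big)\big|^2<\infty .\tag{S9}
$$

Restrict $s$ to any fixed interval. For large $t$, the Cauchy–Schwarz inequality and Eq. (S7) bound the restricted $\int Q(\ell_t)\,dk_1$ by a constant independent of the interval. The restricted functional is convex and continuous, so the bound passes to $\ell$. Thus $\ell(k_1)\in\mathcal N$ for almost every $k_1$.

Choose a smooth $b$ equal to 1 on $[-1,1]$ and to 0 outside $(-2,2)$. Fix $0<\eta<1$ and $\sigma=2^m$, with $m\ge1$. Integrate Eq. (S3) over $\tau$ and $u$ as in the definition of $\ell_t$, and over $s$ with weight $b(s/\sigma)$. Average over $k'=(k_1,\kappa+u')$ with $|u'|<\eta/\sigma$, and integrate over $k_1$.

The $\delta(\tau)$ term vanishes. The $\partial_\tau$ term is $O(1/t)$, and so is the error from replacing $k$ by $\hat k=(k_1,\kappa)$ in $J_{kk'}$. Letting $t\to\infty$ gives

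$$
Z=-\int dk_1\,(\ell,r_\sigma)-\int dk_1\,(\ell,j_\sigma),\tag{S10}
$$

where

$$
r_\sigma=\frac1{2\eta}\int du'\!\int ds\ b'(s/\sigma)\,R(k',s),\qquad
j_\sigma=\frac\sigma{2\eta}\int du'\!\int ds\ b(s/\sigma)\,J_{\hat kk'}R(k',s).
$$

By Eq. (S8), the $u'$ average of $\|R(k',s)\|$ has $L^2(dk_1)$ norm $\lesssim[\sigma/\eta(1+|s|)]^{1/2}$. Also, $\|J_{\hat kk'}\|\le v\eta/\sigma$. Integration over $s$ gives, in $L^2(dk_1;\mathcal H)$,

$$
\|r_\sigma\|\lesssim\eta^{-1/2},\qquad\|j_\sigma\|\lesssim\eta^{1/2}.
$$

It remains to control the first term in Eq. (S10). For a fixed $\psi\in\mathcal N$, the Cauchy–Schwarz inequality gives

$$
\int dk_1\,|(\psi,r_{2^m})|^2\lesssim\frac{q_m(\psi)}\eta,\qquad q_m(\psi)=\int_{2^m<|s|<2^{m+1}}ds\int dk'\,|(\psi,R(k',s))|^2 .
$$

Equation (S9) implies $\sum_mq_m(\psi)/m<\infty$. Since $\sum_m1/m$ diverges, $\liminf_m\sum_iq_m(\psi_i)=0$ for any finite family $\psi_i\in\mathcal N$.

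Now approximate $\ell$ in $L^2(dk_1;\mathcal H)$ by functions taking finitely many values in $\mathcal N$. The bound on $\|r_\sigma\|$ is uniform in $\sigma$, so

$$
\liminf_{m\to\infty}\Big|\int dk_1\,(\ell,r_{2^m})\Big|=0 .
$$

Equation (S10) then gives $|Z|\lesssim\eta^{1/2}$ for every $\eta$. Hence $Z=0$. This contradiction proves (i).

### Optical vertex

We return to finite $T$ and $N$. For $p=(k,\omega)$, let $L_p$, $R_p$, and $G_p$ be the Matsubara transforms with $e^{i\omega\tau}$. By Wick's theorem, $\|L_p\|^2$ is the three-point function joining the static operator $P^\dagger$ to an electron $p$ and a hole $-p$. Removing the two external propagators gives the vertex:

$$
\gamma_p=\frac{\|L_p\|^2}{|G_p|^2}\ge1,\qquad\gamma=\sup_p\gamma_p .\tag{S11}
$$

Reflection of the fields in space and time preserves $\mathfrak p$ and transposes $D$. Hence $\|R_p\|=\|L_p\|$.

Equation (S3) becomes $i(\omega-\omega')(L_p,R_{p'})=G_p-G_{p'}+(L_p,J_{kk'}R_{p'})$. Division by $G_pG_{p'}$ gives

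$$
|G_p^{-1}-G_{p'}^{-1}|\le\gamma\,\big(|\omega-\omega'|+v|k-k'|\big).\tag{S12}
$$

Since $G(k,-\omega)=G(k,\omega)^*$, it follows that $|{\rm Im}\,G^{-1}(k,\pi T)|\le\gamma\pi T$.

*Proof of (ii).* Suppose that $F$ and $\gamma$ are both bounded on a subsequence. By Eq. (S12) and the sign change, $G^{-1}(k,\pi T)$ converges uniformly, on a further subsequence, to a real Lipschitz function. For $k_1$ in an interval, this function has a zero between the two disks. Let $\kappa(k_1)$ be the first such zero.

Fix $\tau$, and take $|k_2-\kappa|<1/\tau$ and $1/\tau\le\omega\le2/\tau$. At sufficiently low $T$, Eq. (S12) gives $|G_p|\ge c_1/\omega$, with $c_1>0$ independent of $\tau$.

Write $G_p=\int A_k(dE)/(E-i\omega)$, where $A_k$ is a probability measure. The bound on $|G_p|$ forces $A_k$ to have weight at least $c_1/2$ in $|E|\le2\omega/c_1$. Therefore

$$
|G(k,\tau)|+|G(k,-\tau)|\ge\int e^{-|E|\tau}A_k(dE)\ge\tfrac12c_1e^{-4/c_1}.
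$$

This gives Eq. (4), using only the bound on $\gamma$. By (i), $F\to\infty$, a contradiction.

For Eq. (5), we may assume $\gamma\le3/2$. Separating the means of $L_p$ and $R_{p'}$ from their fluctuations gives

$$
|(L_p,R_{p'})|\ge(2-\gamma)\,|G_pG_{p'}| .
$$

Put $B=T\sum_\omega\int dk\,|G_p|^2$. By Parseval's identity, $\int_0^\beta C\,d\tau\le\gamma B$. Apply Eqs. (S4) and (S5) with $X=R_{p'}$ and $\zeta=(\mathbb E\,\delta X/\delta\varphi)^*$. Since $\int|\zeta_s|^2ds=T\sum_\omega\int dk\,|(L_p,R_{p'})|^2$,

$$
\gamma-1\ge\frac{(2-\gamma)^2B}{2/U_0+4\gamma B}\ge\frac{U_0B}{8+24U_0B}.\tag{S13}
$$

On each line of fixed $k_1$ crossing both disks, ${\rm Re}\,G^{-1}(k,\pi T)$ changes sign next to some $k_2=\kappa_T(k_1)$. Equation (S12) gives

$$
|G_p^{-1}|\le\gamma\,\big(|\omega|+v|k_2-\kappa_T|\big)+O(N^{-1/2}).
$$

Summing $|G_p|^2$ over these lines gives $B\ge c_2\ln(1/T)$ at low $T$ and large $N$. The constant $c_2>0$ depends only on $v$ and the disks. Equation (S13) now gives Eq. (5).

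*Proof of (iii).* Since $\xi$ takes both signs, it does so on some line parallel to an axis. Choose two disks centered on that line on which $\xi$ has opposite signs and $|\xi|\ge\xi_0>0$.

Let $Y=[e_k,K_{\rm int}]$, where $K_{\rm int}$ is the interaction in Eq. (1). Odd operators on disjoint sites anticommute, so $\|\{Y,Y^\dagger\}\|\le c_3^2g^2$ with a numerical constant $c_3\ge1$. The equation of motion and the Cauchy–Schwarz inequality in the spectral representation give

$$
|(\xi_k-i\omega)G_p-1|\le c_3g/|\omega| .
$$

For $T\le g$, choose a Matsubara frequency between $10c_3g$ and $20c_3g$. At this frequency and for small $g$, ${\rm Re}\,G_p^{-1}$ has the sign of $\xi_k$ on both disks, with modulus at least $\xi_0/2$.

By Eq. (S12), these signs persist down to $\omega=\pi T$ whenever $\gamma<\xi_0/(40c_3g)$. In that case the proof of (ii) applies and gives both claims. Otherwise $\gamma$ is at least of order $1/g$, and Eq. (5) holds trivially.

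### Arbitrary layer separation

To prove Eq. (6), write

$$
-n^eUn^h=-\tfrac12nUn+\tfrac12(n^eUn^e+n^hUn^h).
$$

Decouple only the first term, with a real field $\theta$ of covariance $U$. The layers become identical, independent interacting systems, with a real partition function $\mathcal Z_\theta$ and a real propagator $\mathcal G$. The density

$$
\mathfrak p\propto e^{-\frac12\theta U^{-1}\theta}\mathcal Z_\theta^2
$$

is nonnegative for any $V$. This is the structure behind Lieb's spin-reflection positivity [14].

Independence of the layers at fixed $\theta$ gives

$$
C(\tau)=\sum_x\mathbb E\,\mathcal G\big((x,\tau),0\big)^2,\qquad
\mathbb E\frac{\delta\mathcal G}{\delta\theta}=-\Gamma,\qquad
-\mathbb E\frac{\delta^2\ln\mathfrak p}{\delta\theta\,\delta\theta}=U^{-1}-\langle\mathcal T\rho\rho\rangle .
$$

The factor $\mathcal Z_\theta^2$ cancels all denominators, so integration by parts remains valid. The kernel $\langle\mathcal T\rho\rho\rangle$ is positive semidefinite by its spectral representation. Hence $\|\partial_\zeta\ln\mathfrak p\|^2\le\zeta U^{-1}\zeta$ for real $\zeta$, with derivatives now taken in $\theta$.

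Use Eq. (S4) with $X=\mathcal G((x,\tau),0)$ and $\zeta=U\Gamma_{x\tau}$. The variance of $X$ is at least $\Gamma_{x\tau}U\Gamma_{x\tau}$. Summation over $x$ gives Eq. (6).
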